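\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\op{\operatorname}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Decomposition of abstract induced modules]{A short proof of the decomposition theorem for abstract induced modules of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\theta$ be a character, over a field $\Bbbk$, of a Borel subgroup ${\bf B}$ of a connected reductive group ${\bf G}$ over $\bar{\mathbb F}_q$. Chen and Dong determined the composition factors of $\Bbbk{\bf G}\otimes_{\Bbbk{\bf B}}\theta$ in cross characteristic. For $\Bbbk=\bar{\mathbb F}_q$ and $\theta$ rational, they proved that this module has finite length exactly when $\theta$ is antidominant, and found its factors in that case. We give a short self-contained proof of these results. A single argument with Bruhat cells proves irreducibility in both characteristics, and infinite length comes from taking $p$-power roots of binary forms.
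\end{abstract}

\maketitle

\section{Introduction}

Induction from a Borel subgroup is a basic source of irreducible representations of reductive groups. For a finite reductive group, the decomposition of the induced modules depends delicately on the characteristic of the coefficient field. For the group ${\bf G}$ of points over $\bar{\mathbb F}_q$, regarded as an abstract group, the answer is far more uniform.

Xi \cite{Xi} began the study of the modules $\mathbb M(\theta)=\Bbbk{\bf G}\otimes_{\Bbbk{\bf B}}\theta$. For trivial $\theta$ he constructed a filtration indexed by the sets of simple roots. Its bottom term is the Steinberg module, whose irreducibility is due to Xi and Yang \cite{Xi,Yang}, and over arbitrary infinite fields to Putman and Snowden \cite{PS}. Chen and Dong \cite{CD1,CD2} proved that all the subquotients are irreducible, and Dong \cite{D} extended this to groups over any algebraically closed field. Nontrivial characters were treated in \cite{CD3}. Chen \cite{C} later described the simple quotient of $\mathbb M(\theta)$ for every character in natural characteristic.

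The purpose of this paper is to reprove the main theorem of \cite{CD3}, which is Theorem \ref{conclusion} below. It says that $\mathbb M(\theta)$ has $2^{|I(\theta)|}$ explicit, pairwise non-isomorphic composition factors $E(\theta)_J$ if $\op{char}\Bbbk\ne\op{char}\mathbb F_q$, or if $\Bbbk=\bar{\mathbb F}_q$ and $\theta$ is antidominant. For every other rational character over $\bar{\mathbb F}_q$ the length is infinite. The original proof builds a basis of $E(\theta)_J$ from Kazhdan--Lusztig elements and then gives two different irreducibility arguments, one for each characteristic. The same division occurs in \cite{D}, where $\theta$ is trivial. The proof of infinite length in \cite{CD3} relies on \cite{CPSV} and on the submodule lattices of the Weyl modules of $SL_2$ \cite{De}. We use none of this. Our only inputs are the standard structure theory of reductive groups and the fact that the group algebra of a finite $p$-group in characteristic $p$ is local.

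Here is the idea of the proof. We work in $\mathbb M(\theta)$ itself and regard a vector as a finite weighted set of points of ${\bf G}/{\bf B}$. We translate it one simple reflection at a time along a reduced word for $w_0w_J$, each time by a general element. This pushes the points into larger Bruhat cells, while the total weight in the smallest cell stays nonzero. Cancellation can occur only at a step whose inversion root is simple, and there an elementary lemma in one variable rules it out. The resulting vector has the form $x\zeta$, where $\zeta$ is a generator and $x\in\Bbbk{\bf U}$ has nonzero augmentation. Such a vector is again a generator.

Several ingredients have earlier sources. The plan of first making an augmentation nonzero and then recovering a generator is that of \cite{Yang,PS}. It is also followed in \cite{D}, where general translations by root subgroups appear as well. Lemma \ref{generate} is known (see \cite{PS} and \cite[Lemma 3.6]{CD3}), and our proof is a shortened form of Yang's \cite[2.7]{Yang}. The statements of Section 2 are essentially in \cite{Xi,CD3}; we prove them by the leading term method familiar from the Solomon--Tits theorem \cite[Chapter 4]{AB}. The reduction to $SL_2$ in Section 4 is that of \cite{CD3}, and the $p$-power roots used there are familiar from perfected groups \cite{CW}. The main new step is Lemma \ref{translate}.

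Section 2 sets up the notation and the filtration. Section 3 proves irreducibility, and Section 4 treats the characters which are not antidominant. Section 5 assembles the theorem and lists all submodules when the length is finite.

\section{General setting}

Let $p=\op{char}\mathbb F_q$, and let ${\bf G}$ be a connected reductive group over $\bar{\mathbb F}_q$, identified with its group of points. No $\mathbb F_q$-structure will be needed. Fix a Borel subgroup ${\bf B}={\bf TU}$, with maximal torus ${\bf T}$ and unipotent radical ${\bf U}$. We write $\Phi$ for the root system, $\alpha_i$ $(i\in I)$ for the simple roots, and $\varepsilon_\alpha:\bar{\mathbb F}_q\to{\bf U}_\alpha$ for parametrizations of the root subgroups. The Weyl group $W$ has simple reflections $s_i$, length function $\ell$ and longest element $w_0$. For $w\in W$, let $\dot w$ be a representative and put $\mathscr R(w)=\{i\in I\mid w\alpha_i<0\}$.

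For $K\subset I$ we have the root subsystem $\Phi_K$, its Weyl group $W_K$ with longest element $w_K$, and the parabolic subgroup ${\bf P}_K$ with unipotent radical ${\bf U}_K$. Let ${\bf G}_K$ be the subgroup generated by the ${\bf U}_{\pm\alpha_i}$ with $i\in K$. Then ${\bf P}_K={\bf T}{\bf G}_K{\bf U}_K$, and ${\bf T}\cap{\bf G}_K$ is generated by the images of the coroots $\alpha_i^\vee$, $i\in K$. Let $\varphi_i:SL_2(\bar{\mathbb F}_q)\to{\bf G}_{\{i\}}$ be the usual surjection, which sends
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}c&0\\0&c^{-1}\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
to $\varepsilon_{\alpha_i}(c)$, $\alpha_i^\vee(c)$, $\dot s_i$. Multiplying matrices gives
\begin{equation}\label{sus}
\dot s_i\,\varepsilon_{\alpha_i}(-c)\,\dot s_i=\varepsilon_{\alpha_i}(c^{-1})\,\dot s_i\,\alpha_i^\vee(c)\,\varepsilon_{\alpha_i}(c^{-1})\qquad(c\ne0).
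\end{equation}
See \cite{Car,Sp} for these facts and for the Bruhat decomposition.

Let $\Bbbk$ be a field and $\theta:{\bf T}\to\Bbbk^*$ a character, extended to ${\bf B}$ trivially on ${\bf U}$. Set
$$I(\theta)=\{i\in I\mid\theta\circ\alpha_i^\vee\text{ is trivial}\},\qquad J'=I(\theta)\setminus J\quad\text{for }J\subset I(\theta).$$
For $K\subset I(\theta)$, the character $\theta$ extends to ${\bf P}_K$, trivially on ${\bf G}_K{\bf U}_K$. In particular $W_K$ fixes $\theta$. Let
$$\mathbb M(\theta)=\Bbbk{\bf G}\otimes_{\Bbbk{\bf B}}\theta,\qquad\mathbb M(\theta,K)=\Bbbk{\bf G}\otimes_{\Bbbk{\bf P}_K}\theta,$$
with canonical generators ${\bf 1}$ and ${\bf 1}_K$. Let $\pi_K:\mathbb M(\theta)\to\mathbb M(\theta,K)$ be the homomorphism with $\pi_K({\bf 1})={\bf 1}_K$. For $J\subset I(\theta)$ define
$$\eta_J=\sum_{y\in W_J}(-1)^{\ell(y)}\dot y{\bf 1},\qquad\mathbb M_J=\Bbbk{\bf G}\eta_J,\qquad\mathbb M_J'=\sum_{J\subsetneq K\subset I(\theta)}\mathbb M_K.$$
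Here the $\dot y$ are taken in ${\bf G}_J$, and their choice does not matter. Grouping the terms of $\eta_K$ by cosets of $W_J$ shows that $\mathbb M_J'\subset\mathbb M_J$. The modules to be studied are
$$E(\theta)_J=\mathbb M_J/\mathbb M_J'.$$

The vector $\eta_J$ is fixed by ${\bf U}_J$, and ${\bf T}$ acts on it by $\theta$. Moreover, for $J,K\subset I(\theta)$,
\begin{equation}\label{kill}
\pi_K(\mathbb M_J)=0\iff J\cap K\ne\varnothing.
\end{equation}
Indeed, if $j\in J\cap K$, the terms $y$ and $ys_j$ cancel in $\pi_K(\eta_J)$. Otherwise the cosets $\dot y{\bf P}_K$, $y\in W_J$, are distinct. In particular $\pi_{J'}$ kills $\mathbb M_J'$ but not $\mathbb M_J$, so $E(\theta)_J\neq0$.

The module $\mathbb M(\theta,K)$ is a direct sum of lines indexed by ${\bf G}/{\bf P}_K$, so each vector has a finite \emph{support} in ${\bf G}/{\bf P}_K$. For $v\in\mathbb M(\theta)$, let $\Gamma(v)$ be the set of $w\in W$ such that the support of $v$ meets the cell $C_w={\bf U}\dot w{\bf B}/{\bf B}$. Fix a total order on $W$ refining the order by length. For $v\neq0$, call the largest member of $\Gamma(v)$ the \emph{leading element} of $v$.

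\begin{lemma}\label{leading}
Let $w$ be the leading element of a nonzero $v\in\mathbb M(\theta)$.

\noindent$\op{(i)}$ If $K\subset I(\theta)$ and $\mathscr R(w)\cap K=\varnothing$, then the support of $\pi_K(v)$ meets ${\bf U}\dot w{\bf P}_K/{\bf P}_K$.

\noindent$\op{(ii)}$ If $v\in\mathbb M_J$, then $J\subset\mathscr R(w)$.
\end{lemma}

\begin{proof}
(i) Take a point of the support of $v$ in $C_w$. Since $w$ is the shortest element of $wW_K$, the other points in its fibre over ${\bf G}/{\bf P}_K$ lie in cells $C_{wy}$ with $y\in W_K$ and $\ell(wy)>\ell(w)$. They are not in the support, so no cancellation occurs.

(ii) For $j\in J$ we have $\pi_{\{j\}}(v)=0$ by (\ref{kill}). Hence $j\in\mathscr R(w)$ by (i).
\end{proof}

\begin{lemma}\label{kernel}
If $v\in\mathbb M_J\setminus\mathbb M_J'$, then the support of $\pi_{J'}(v)$ meets ${\bf U}\dot w{\bf P}_{J'}/{\bf P}_{J'}$ for some $w$ with $\mathscr R(w)\cap I(\theta)=J$. In particular, $\mathbb M_J\cap\ker\pi_{J'}=\mathbb M_J'$.
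\end{lemma}

\begin{proof}
Replace $v$ by a vector of $v+\mathbb M_J'$ whose leading element $w$ is as small as possible. This does not change $\pi_{J'}(v)$. By Lemma \ref{leading} (ii), the set $K=\mathscr R(w)\cap I(\theta)$ contains $J$. As $w$ is the longest element of $wW_K$, the vector $\dot w\eta_K$ is $\dot w{\bf 1}$ plus terms in shorter cells. If $K\ne J$, subtracting a suitable vector of $\Bbbk{\bf U}\dot w\eta_K\subset\mathbb M_J'$ would therefore lower the leading element of $v$. So $K=J$, and Lemma \ref{leading} (i) applies to $J'$.
\end{proof}

\begin{Prop}\label{filtration}
$\op{(i)}$ The module $\mathbb M(\theta)$ has a filtration whose subquotients are the $E(\theta)_J$, $J\subset I(\theta)$, each taken once.

\noindent$\op{(ii)}$ If $E(\lambda)_K\cong E(\theta)_J$, then $\lambda=\theta$ and $K=J$.
\end{Prop}

\begin{proof}
(i) List the subsets of $I(\theta)$, larger ones first, and take the partial sums of the $\mathbb M_J$. The last sum is $\mathbb M_\varnothing=\mathbb M(\theta)$. Let $N$ be the sum of the terms preceding $\mathbb M_J$. Each earlier subset meets $J'$, so $\mathbb M_J'\subset N\subset\ker\pi_{J'}$. By Lemma \ref{kernel} we get $N\cap\mathbb M_J=\mathbb M_J'$, that is, $(N+\mathbb M_J)/N\cong E(\theta)_J$.

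(ii) The generator of $E(\lambda)_K$ gives a nonzero vector of $\pi_{J'}(\mathbb M_J)\cong E(\theta)_J$ which has weight $\lambda$ and is fixed by ${\bf U}_K$. Its support is finite and stable under the connected group ${\bf TU}_K$, so it consists of fixed points. By Lemma \ref{kernel} it contains a point $\dot w{\bf P}_{J'}$ with $\mathscr R(w)\cap I(\theta)=J$. Thus $\lambda=w\theta$ and $\dot w^{-1}{\bf U}_K\dot w\subset{\bf P}_{J'}$.

Let $\alpha$ be a positive root with $w^{-1}\alpha<0$. Since $w$ keeps the negative roots of $\Phi_{J'}$ negative, we have $w^{-1}\alpha\notin\Phi_{J'}$. So ${\bf U}_{w^{-1}\alpha}\not\subset{\bf P}_{J'}$, which forces $\alpha\in\Phi_K$. As this holds for all such $\alpha$, we have $w\in W_K$. Hence $\theta=w^{-1}\lambda=\lambda$ and $J\subset\mathscr R(w)\subset K$. By symmetry, $J=K$.
\end{proof}

\section{The cross characteristic and antidominant cases}

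In this section we assume either that $\op{char}\Bbbk\ne p$, or that $\Bbbk=\bar{\mathbb F}_q$ and $\theta$ is rational and \emph{antidominant}, meaning that $\langle\theta,\alpha_i^\vee\rangle\le0$ for all $i\in I$. We prove the following.

\begin{theorem}\label{main}
Let $J\subset I(\theta)$. Every $v\in\mathbb M_J\setminus\mathbb M_J'$ generates $\mathbb M_J$. In particular, $E(\theta)_J$ is irreducible.
\end{theorem}

Let $\op{aug}:\Bbbk{\bf U}\to\Bbbk$ be the augmentation. For $u\in{\bf U}$ and $z\in W$, the vector $u\dot z{\bf 1}$ depends only on the point $u\dot z{\bf B}$. So for each $w\in W$ there is a linear form $\sigma_w$ on $\mathbb M(\theta)$ with
$$\sigma_w(u\dot z{\bf 1})=\delta_{w,z}.$$
It adds up the coefficients in the cell $C_w$. Changing $\dot w$ multiplies $\sigma_w$ by a nonzero scalar. The theorem rests on two lemmas.

\begin{lemma}\label{generate}
Let $\zeta$ be a ${\bf T}$-eigenvector in a $\Bbbk{\bf B}$-module $V$, and let $x\in\Bbbk{\bf U}$ satisfy $\op{aug}(x)\ne0$. Then $\zeta\in\Bbbk{\bf B}x\zeta$.
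\end{lemma}

\begin{lemma}\label{translate}
Let $J\subset I(\theta)$, and let $v\in\mathbb M(\theta)$ satisfy $\pi_{J'}(v)\ne0$. Then there is $g\in{\bf G}$ such that $\Gamma(gv)\subset w_0W_J$ and $\sigma_{w_0w_J}(gv)\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=w_0w_J$. By Lemmas \ref{kernel} and \ref{translate}, we may assume that $\Gamma(v)\subset w_0W_J$ and $\sigma_d(v)\ne0$. The ${\bf T}$-eigenvector $\zeta=\dot d\eta_J$ generates $\mathbb M_J$, and its support consists of one point in each cell $C_z$ with $z\in w_0W_J$. Choose $x\in\Bbbk{\bf U}$ such that $v$ and $x\zeta$ have the same component in $C_{w_0}$. Then $v-x\zeta\in\mathbb M_J$ and $\Gamma(v-x\zeta)\subset w_0W_J\setminus\{w_0\}$. No $z$ in this last set satisfies $J\subset\mathscr R(z)$, so $v=x\zeta$ by Lemma \ref{leading} (ii). Now $\op{aug}(x)=\sigma_d(v)\ne0$, and Lemma \ref{generate} gives $\zeta\in\Bbbk{\bf G}v$.
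\end{proof}

We turn to the proofs of the two lemmas.

\begin{proof}[Proof of Lemma \ref{generate}]
If $\op{char}\Bbbk=p$, then $x$ is invertible, since it lies in the group algebra of a finite $p$-group and $\op{aug}(x)\neq0$. Let $\op{char}\Bbbk\ne p$. Dividing $V$ by $\Bbbk{\bf B}x\zeta$, we may assume that $x\zeta=0$, and we must show that $\zeta=0$.

The image of $\zeta$ in the ${\bf U}$-coinvariants of $V$ is zero, because $x$ acts there by $\op{aug}(x)$. These coinvariants are obtained by taking ${\bf U}_\beta$-coinvariants for one positive root $\beta$ after another, in order of decreasing height. Every intermediate quotient is a $\Bbbk{\bf B}$-module. So it suffices to show that a ${\bf T}$-eigenvector of the form $\zeta=\sum_k(\varepsilon_\beta(a_k)-1)v_k$ in a $\Bbbk{\bf B}$-module is zero.

For a finite subgroup $A$ of $\bar{\mathbb F}_q$ put $\underline A=\sum_{a\in A}\varepsilon_\beta(a)$. Let $\mathbb F$ be a finite field containing the $a_k$, and let $\mathbb F'$ be its quadratic extension. Both $\underline{\mathbb F}$ and $\underline{\mathbb F'}$ kill $\zeta$. Conjugating by ${\bf T}$, we see that $\underline{c\mathbb F}$ kills $\zeta$ for every $c\in\bar{\mathbb F}_q^*$. Summing over the $|\mathbb F|+1$ one-dimensional $\mathbb F$-subspaces $L$ of $\mathbb F'$ gives
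$$0=\sum_L\underline L\,\zeta=\underline{\mathbb F'}\zeta+|\mathbb F|\,\zeta=|\mathbb F|\,\zeta.$$
Hence $\zeta=0$.
\end{proof}

For Lemma \ref{translate} we need two calculations in rank one. The first is the only place where the assumption of this section is used.

\begin{lemma}\label{nonzero}
Let $j\in I\setminus I(\theta)$ and $\chi=\theta\circ\alpha_j^\vee$. Let $a_1,\dots,a_m\in\bar{\mathbb F}_q$ and $c_0,\dots,c_m\in\Bbbk$, with $c_0\ne0$. Then
$$f(t)=c_0+\sum_{k=1}^mc_k\,\chi(t-a_k)$$
is nonzero for infinitely many $t\in\bar{\mathbb F}_q\setminus\{a_1,\dots,a_m\}$.
\end{lemma}

\begin{proof}
In the antidominant case $\chi(t)=t^{-n}$ with $n>0$, so $f$ is a rational function with $f(\infty)=c_0\neq0$.

Let $\op{char}\Bbbk\ne p$, and suppose the assertion is false. Choose a finite field $\mathbb F$ containing the $a_k$, so large that $f$ vanishes outside $\mathbb F$ and $\chi$ is nontrivial on $\mathbb F^*$. For $t\notin\mathbb F$ put $S(t)=\sum_{b\in\mathbb F}\chi(t+b)$. Summing $f$ over $t+\mathbb F$ gives
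$$|\mathbb F|\,c_0+(c_1+\dots+c_m)S(t)=0.$$
So $S$ is a nonzero constant. This contradicts $S(bt)=\chi(b)S(t)$ for $b\in\mathbb F^*$.
\end{proof}

Write $w\preceq z$ if $\ell(z)=\ell(w)+\ell(w^{-1}z)$. We say that $v\in\mathbb M(\theta)$ \emph{lies above} $w$ if $w\preceq z$ for all $z\in\Gamma(v)$.

\begin{lemma}\label{step}
Let $v$ lie above $w$, and let $s=s_i$ satisfy $sw>w$. Put $\beta=w^{-1}\alpha_i$ and $g_t=\dot s\,\varepsilon_{\alpha_i}(-t)$, and represent $sw$ by $\dot s\dot w$. For all but finitely many $t\in\bar{\mathbb F}_q$, the vector $g_tv$ lies above $sw$, and
\begin{equation}\label{sum}
\sigma_{sw}(g_tv)=\sigma_w(v)+\sum_kc_k\,\theta\bigl(\beta^\vee(t-a_k)\bigr).
\end{equation}
Here the sum is finite, the $a_k$ and $c_k$ do not depend on $t$, and the sum is empty unless $\beta$ is simple.
\end{lemma}

\begin{proof}
Let $z\in W$ with $sz>z$, so that ${\bf U}_{\alpha_i}$ fixes $\dot z{\bf 1}$. We have ${\bf U}={\bf U}_{\{i\}}{\bf U}_{\alpha_i}$. So the lines indexed by $C_z$ and $C_{sz}$ are spanned by the vectors $u\dot z{\bf 1}$ and $u\varepsilon_{\alpha_i}(a)\dot s\dot z{\bf 1}$ respectively, with $u\in{\bf U}_{\{i\}}$ and $a\in\bar{\mathbb F}_q$. Since $g_t$ normalizes ${\bf U}_{\{i\}}$, formula (\ref{sus}) gives
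\begin{equation}\label{move}
\begin{aligned}
g_t\,u\dot z{\bf 1}&\in{\bf U}\dot s\dot z{\bf 1},\\
g_t\,u\varepsilon_{\alpha_i}(a)\dot s\dot z{\bf 1}&\in\theta\bigl((z^{-1}\alpha_i)^\vee(t-a)\bigr)\,{\bf U}\dot s\dot z{\bf 1}\qquad(t\ne a).
\end{aligned}
\end{equation}
Exclude the finitely many values $t=a$ arising from the support of $v$. Then, for every $z\in\Gamma(v)$, the element $g_t$ carries the part of the support in $C_z$ into the cell of the longer of $z$ and $sz$.

Write $z=wy$ with $\ell(z)=\ell(w)+\ell(y)$. If $sz>z$, then clearly $sw\preceq sz$. If $sz<z$, the exchange condition gives $sz=wy'$ with $\ell(y')=\ell(y)-1$, because $sw>w$. Then $z=swy'$, and so $sw\preceq z$. Thus $g_tv$ lies above $sw$.

Only $C_w$ and $C_{sw}$ contribute to $\sigma_{sw}(g_tv)$. By (\ref{move}), their contributions are the two terms of (\ref{sum}). Finally, $sw\in\Gamma(v)$ implies $w\preceq sw$. This says that the reflection $w^{-1}sw=s_\beta$ has length one, so the positive root $\beta$ is simple.
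\end{proof}

\begin{proof}[Proof of Lemma \ref{translate}]
Put $d=w_0w_J$. Since $\mathscr R(d)=I\setminus J$ contains $J'$, there is a reduced expression $d=s_{i_r}\cdots s_{i_1}$ with $s_{i_m}\cdots s_{i_1}=w_{J'}$ for some $m\geq 0$. Set $y_k=s_{i_k}\cdots s_{i_1}$. We show, for $k=m,\dots,r$, that some translate $v_k$ of $v$ lies above $y_k$ and satisfies $\sigma_{y_k}(v_k)\ne0$.

First translate $v$ so that the coefficient of ${\bf 1}_{J'}$ in $\pi_{J'}(v)$ is nonzero. Further translation by ${\bf P}_{J'}$ preserves this property. Every vector lies above the identity, so $m$ applications of Lemma \ref{step} give a translate $v_m$ under ${\bf P}_{J'}$ which lies above $w_{J'}$. The fibre ${\bf P}_{J'}/{\bf B}$ is the union of the cells $C_y$, $y\in W_{J'}$, and the support of $v_m$ can meet only $C_{w_{J'}}$ among them. Taking $\dot w_{J'}\in{\bf G}_{J'}$, we find that $\sigma_{w_{J'}}(v_m)$ is the coefficient of ${\bf 1}_{J'}$ in $\pi_{J'}(v_m)$. It is therefore nonzero.

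Given $v_k$ with $m\le k<r$, apply Lemma \ref{step} with $w=y_k$ and $i=i_{k+1}$. If $\beta$ is not simple, the right side of (\ref{sum}) is $\sigma_{y_k}(v_k)\ne0$. Suppose that $\beta=\alpha_j$. Since our expression for $d$ is reduced, we have $d\beta<0$ and $w_{J'}\beta>0$. Thus $j\notin J$ and $j\notin J'$, that is, $j\notin I(\theta)$. By Lemma \ref{nonzero}, the right side of (\ref{sum}) is nonzero for infinitely many $t$. In both cases we can take $v_{k+1}=g_tv_k$ for a suitable $t$.

It remains to see that $d\preceq z$ implies $z\in w_0W_J$. Writing $z=w_0y$, the condition becomes $\ell(w_J)=\ell(y)+\ell(y^{-1}w_J)$. So $y$ is an initial segment of a reduced word for $w_J$, and $y\in W_J$.
\end{proof}

\section{The non-antidominant case}

Now let $\Bbbk=\bar{\mathbb F}_q$, and let $\theta$ be a rational character.

\begin{theorem}\label{infinite}
If $\theta$ is not antidominant, then $\mathbb M(\theta)$ contains an infinite strictly descending chain of submodules.
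\end{theorem}

We begin with $SL_2$. Let ${\bf B}_0$ be its upper triangular subgroup and $e=\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$. For $n>0$, let $V_n$ be the $SL_2(\Bbbk)$-module induced from the character $b\mapsto c^n$ of ${\bf B}_0$, where $be=ce$.

\begin{lemma}\label{sl2}
The module $V_n$ has submodules $N_0\supset N_1\supset\cdots$ such that $\dim V_n/N_a=np^a+1$.
\end{lemma}

\begin{proof}
Let $f$ be a homogeneous polynomial of degree $np^a$ on $\Bbbk^2$. The function
$$\phi_f(g)=f(ge)^{1/p^a}\qquad(g\in SL_2(\Bbbk))$$
satisfies $\phi_f(gb)=c^n\phi_f(g)$, so it defines a linear form on $V_n$. The map $f\mapsto\phi_f$ is injective, and it is semilinear for the automorphism $x\mapsto x^{1/p^a}$ of $\Bbbk$. Its image $H_a$ is therefore a subspace of $V_n^*$ of dimension $np^a+1$, and $H_a$ is stable under $SL_2(\Bbbk)$. Replacing $f$ by $f^p$ shows that $H_a\subset H_{a+1}$. Take for $N_a$ the annihilator of $H_a$.
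\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Choose $i$ with $n=\langle\theta,\alpha_i^\vee\rangle>0$, and put ${\bf P}={\bf P}_{\{i\}}$ and $V=\Bbbk{\bf P}\otimes_{\Bbbk{\bf B}}\theta$. Since $\varphi_i$ induces a bijection $SL_2(\Bbbk)/{\bf B}_0\to{\bf P}/{\bf B}$, the pullback of $V$ along $\varphi_i$ is $V_n$. The group ${\bf P}$ is generated by ${\bf G}_{\{i\}}$, by ${\bf U}_{\{i\}}$, which acts trivially on $V$, and by $\ker\alpha_i\subset{\bf T}$, which centralizes ${\bf G}_{\{i\}}$ and so acts by scalars. Hence the $N_a$ are $\Bbbk{\bf P}$-submodules of $V$. As $\Bbbk{\bf G}$ is free over $\Bbbk{\bf P}$, the modules $\Bbbk{\bf G}\otimes_{\Bbbk{\bf P}}N_a$ form a strictly descending chain in $\Bbbk{\bf G}\otimes_{\Bbbk{\bf P}}V\cong\mathbb M(\theta)$.
\end{proof}

\section{Conclusion and consequences}

Proposition \ref{filtration} and Theorems \ref{main} and \ref{infinite} together prove the theorem of Chen and Dong \cite[Theorems 3.1, 4.1, 5.1 and 6.1]{CD3}.

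\begin{theorem}\label{conclusion}
$\op{(i)}$ Suppose that $\op{char}\Bbbk\ne p$, or that $\Bbbk=\bar{\mathbb F}_q$ and $\theta$ is rational and antidominant. Then the modules $E(\theta)_J$, $J\subset I(\theta)$, are irreducible and pairwise non-isomorphic. They are the composition factors of $\mathbb M(\theta)$, each with multiplicity one, so $\mathbb M(\theta)$ has length $2^{|I(\theta)|}$.

\noindent$\op{(ii)}$ For $\Bbbk=\bar{\mathbb F}_q$ and $\theta$ rational, $\mathbb M(\theta)$ has finite length if and only if $\theta$ is antidominant.
\end{theorem}

Theorem \ref{main} also says that $\mathbb M_J'$ is the only maximal submodule of $\mathbb M_J$. This determines all submodules of $\mathbb M(\theta)$.

\begin{Cor}
In the situation of Theorem \ref{conclusion} $\op{(i)}$, every submodule $N$ of $\mathbb M(\theta)$ is a sum of modules $\mathbb M_J$.
\end{Cor}

\begin{proof}
Let $E(\theta)_J$ be a composition factor of $N$. If $\mathbb M_J\not\subset N$, then $\mathbb M_J\cap N\subset\mathbb M_J'$ by Theorem \ref{main}. Then $E(\theta)_J$ is also a factor of $\mathbb M(\theta)/N$, contrary to multiplicity one. So $N$ contains $\mathbb M_J$ for every such $J$. The sum of these $\mathbb M_J$ has all the composition factors of $N$, and hence equals $N$.
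\end{proof}

\end{document}
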